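# Algebraic Simple Modules for Groups of Lie Type in Defining Characteristic

Claude

*Autonomous unpublished manuscript*

We determine the algebraic simple modules, in defining characteristic $p\geq 5$, for every finite group of Lie type of twisted rank at least two: they are the trivial module and the Steinberg module. The same holds for $p=2,3$ outside an explicit list of groups. The proof rests on a general restriction on the fixed vectors of an algebraic module, and does not require the characters of the simple modules in higher rank.

## 1 Introduction

Let $k$ be an algebraically closed field of characteristic $p$. Following Alperin [1], a module for a finite group is *algebraic* if it is a root of a non-zero integer polynomial in the Green ring. Equivalently, only finitely many indecomposable modules occur as summands of its tensor powers. A basic problem is to decide which simple modules have this property. All of them do for $p$-soluble groups [11], and for $\mathrm{SL}_2(p^r)$ by work of Alperin [2] and Kovács [18] (see also [9]).

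For other groups of Lie type in characteristic $p$, the closest earlier work is that of Craven [9]. He showed that the natural module is non-algebraic for all but a few families of small rank, and treated some further modules, such as the adjoint modules of the large exceptional groups. A simply connected group of rank $n$ over $\mathbb F_q$ has $q^n$ simple modules, however, and in general not even their dimensions are known. Our main result deals with all of them.

**Theorem A.** *Let $G$ be a simply connected finite group of Lie type in characteristic $p\geq5$, of twisted rank at least $2$. A simple $kG$-module is algebraic if and only if it is the trivial module or the Steinberg module.*

For the two smallest primes there are some exclusions.

**Theorem B.** *The conclusion of Theorem A also holds for $p=2$ and $p=3$, except possibly when $G$ is*

1. *$\mathrm{Sp}_{2n}(q)$ with $q$ even or $q=3$,*
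2. *${}^2F_4(q)$, or*
3. *one of $G_2(q)$, $\mathrm{SU}_4(q)$, $\mathrm{SU}_5(q)$ and $\mathrm{SU}_6(q)$ with $q\leq3$.*

*In the first case, if $n\geq3$ and $L(\lambda)$ is a non-trivial algebraic simple module, then $\lambda$ has coefficient $q-1$ at every short simple root.*

Here we identify $\mathrm{Spin}_{2n+1}(q)$ with $\mathrm{Sp}_{2n}(q)$ for even $q$. Some exclusions are necessary, since the natural modules for $\mathrm{SL}_2(q)$, $\mathrm{SU}_3(3)$ and $\mathrm{Sp}_4(2)$ are algebraic [9]. We do not claim that every excluded group is a true exception, and we do not treat twisted rank one. Theorem A may be compared with the classification of periodic simple modules for Chevalley groups by Janiszczak and Jantzen [15].

The tests for non-algebraicity in [9] rely on recognizing particular small summands on subgroups. We replace them by the following statement, valid for any finite group.

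**Theorem C.** *Let $Z$ be a subgroup of a finite group $E$, let $N$ be an algebraic $kE$-module, and let $v\in N$ be fixed by $E$. If some tensor power of $v$ is a trace from $1$ to $Z$, then for some $n\geq1$ the vector $v^{\otimes n}$ lies in a $kE$-summand of $N^{\otimes n}$ that is projective over $Z$.*

We apply this to an abelian group $E$ generated by root subgroups, with $Z$ one of them. The aim is to find a vector that becomes a trace on $Z$, but whose tensor powers all split off at a general point of a projective line meeting the rank variety of $Z$. Theorem C shows that an algebraic module has no such vector.

Several ingredients have antecedents.

- The reduction to Levi subgroups of type $A_2$ follows the strategy of [9].
- Comparing rank varieties of finite root subgroups with divided powers is an idea from [7] and [13].
- Lemma 3.3 is a variant of the tensor product formula at maximal points of Friedlander, Pevtsova and Suslin [14].
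- The geometric picture comes from the vector bundles attached to modules of constant Jordan type [5].

Coulembier and Flake [8] have recently described tensor products with Steinberg modules of $\mathrm{SL}_2$ over elementary abelian groups. This is related in spirit to Section 5, but is not used.

Section 2 collects known results, and Section 3 proves Theorem C. Section 4 sets up the groups of small rank, which are treated over non-prime fields in Section 5 and over prime fields in Section 6. Section 7 deduces Theorems A and B. All modules are finite dimensional, and $M\mid N$ means that $M$ is a summand of $N$.

## 2 Quoted Results and Preliminaries

Algebraic modules are closed under sums, summands, tensor products, duals and restriction along homomorphisms. Trivial and projective modules are algebraic; see [12, II.5]. This gives one direction of Theorems A and B. We often use that $M\mid M\otimes M^*\otimes M$ for every $M$.

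If $u$ is an operator on $M$ with $u^p=0$, we call $M$ *$u$-free* if it is free over $k[t]/(t^p)$, with $t$ acting as $u$. Failure of freeness is a closed condition on $u$.

**Theorem 2.1** (see [6], [5]). *Let $E$ be an elementary abelian $p$-group, let $J=\operatorname{rad}kE$, and let $M\neq0$ be a $kE$-module.*

1. *For $u\in J$, whether $M$ is $u$-free depends only on the class of $u$ in $J/J^2$. The classes for which it is not form a closed cone $V(M)$ containing $0$.*
2. *We have $V(M^*)=V(M)$ and $V(M\otimes N)=V(M)\cap V(N)$.*
3. *If $M$ is projective over $Z\leq E$, then $V(M)\cap V_Z=0$, where $V_Z$ is the image of $\operatorname{rad}kZ$ in $J/J^2$.*

Part 1 applies to any algebra $k[z_1,\dots,z_n]/(z_1^p,\dots,z_n^p)$. The next lemma is a case of a principle from commutative algebra [3], and we give a direct proof.

**Lemma 2.2.** *Let $p$ be odd, and let $A,B$ be commuting operators on $M$ with $A^p=B^{p-1}=0$. If $M$ is $(A+B)$-free then it is $A$-free.*

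*Proof.* Put $C=A+B$ and $H=\sum_{i=0}^{p-2}C^iB^{p-2-i}$, so that $HA=C^{p-1}$ and $HC=A^{p-1}$. Suppose that $\ker A\neq A^{p-1}M$. As $B$ is nilpotent, there is $x\in\ker A\setminus A^{p-1}M$ with $Bx=A^{p-1}y$ for some $y$. Then $C(x-Hy)=0$, so $x-Hy\in C^{p-1}M\subseteq HM$, and $x=Hy'$ for some $y'$. Now $C^{p-1}y'=Ax=0$, so $y'\in CM$. Hence $x\in A^{p-1}M$, a contradiction. ∎

Let $\mathbf G$ be a simple, simply connected algebraic group over $k$, with Lie algebra $\mathfrak g$, maximal torus $\mathbf T$ and positive Borel subgroup $\mathbf B$. Root elements are written $x_\mu(t)=\sum_jt^jX_\mu^{(j)}$. For a weight $\lambda$ put $\lambda_\mu=\langle\lambda,\mu^\vee\rangle$. We write $L(\lambda)$ and $T(\lambda)$ for the simple and indecomposable tilting modules, $M^{(j)}$ for Frobenius twists, and $\mathrm{St}=L((p-1)\rho)$.

Let $q=p^r$ and $G=\mathbf G^F$, where $F$ is the standard $q$-Frobenius map composed with a pinned graph automorphism. By Steinberg's theorems, the simple $kG$-modules are
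$$L(\lambda)=\bigotimes_{j=0}^{r-1}L(\nu_j)^{(j)},\qquad\lambda=\sum_{j=0}^{r-1} p^j\nu_j,$$
with each *digit* $\nu_j$ restricted. The Steinberg module of $G$ is $L((q-1)\rho)$.

**Theorem 2.3** ([19], [10]; see [16, II.2.11, II.E.12]). *Let $\Pi$ be a set of simple roots. The sum of the weight spaces of $L(\lambda)$ with weights in $\lambda+\mathbb Z\Pi$ is the simple module of highest weight $\lambda$ for the corresponding Levi subgroup, and is a summand over that subgroup. The same holds for $T(\lambda)$, with "simple" replaced by "indecomposable tilting".*

**Theorem 2.4.**

1. ([10], [16, II.E]) *Tensor products and summands of tilting modules are tilting, and $\mathrm{St}\otimes T(\kappa)^{(1)}\cong T((p-1)\rho+p\kappa)$ for dominant $\kappa$.*
2. ([17, Section 8], [4, Sections 4.4 and 5.2]) *If $\mathbf G$ has rank $2$ or type $A_3$, and $\nu$ is restricted, then $\mathrm{St}\otimes L(\nu)$ has a good filtration. Being contravariantly self-dual, it is therefore tilting.*

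We need one fact about characters.

**Lemma 2.5.** *Let $p$ be odd and $\mathbf G=\mathrm{Sp}_4$, with simple roots $\alpha=\epsilon_1-\epsilon_2$ and $\beta=2\epsilon_2$. Suppose that $\lambda_\alpha=p-1$ and $0\leq\lambda_\beta<p-1$. The sum of the weight spaces $L(\lambda)_{a\epsilon_1+b\epsilon_2}$ with $a+b=p-3$ has dimension prime to $p$.*

*Proof.* Write $\chi[x,y]$ for the Weyl character of the weight $x\epsilon_1+y\epsilon_2-\rho$. We have $\lambda+\rho=(p+y,y)$ with $0<y<p$. Jantzen's sum formula [16, II.8.19] has the terms $\chi[p-y,y]$ and $\chi[p-y,-y]$, which cancel, and one further term $\chi[2p-y,p-y]$ if $2y>p$. Hence $\operatorname{ch}L(\lambda)=\chi[p+y,y]$ if $2y<p$. Applying this with $p-y$ in place of $y$ gives
$$\operatorname{ch}L(\lambda)=\chi[p+y,y]-\chi[2p-y,p-y]\qquad\text{if }2y>p.$$

Specialize $e^{\epsilon_1}$ and $e^{\epsilon_2}$ to $z$. Weyl's formula becomes
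$$(z-z^{-1})^3\chi[x,y]=(x-y)(z^{x+y}-z^{-x-y})-(x+y)(z^{x-y}-z^{y-x}).$$
Modulo $p$, therefore, $\operatorname{ch}L(\lambda)$ specializes to $-2y(z-z^{-1})^{p-3}$ or $-4y(z-z^{-1})^{p-3}$. The coefficient of $z^{p-3}$ is non-zero. ∎

## 3 Fixed Vectors in Algebraic Modules

Let $Z\leq E$ be finite groups. An $E$-fixed vector $v$ of a $kE$-module $N$ is *$Z$-nilpotent* if $v^{\otimes m}=\sum_{g\in Z}gy$ for some $m\geq1$ and $y\in N^{\otimes m}$. This property passes to tensor powers of $v$, and to images of $v$ under module maps. Theorem C is the case $S=k$ of the following result.

**Theorem 3.1.** *Suppose that the $kE$-modules $S\otimes N^{\otimes n}$, $n\geq1$, have only finitely many indecomposable summands up to isomorphism. If $v\in N$ is $Z$-nilpotent then, for some $n\geq1$, the image of*
$$f_n:S\to S\otimes N^{\otimes n},\qquad s\mapsto s\otimes v^{\otimes n},$$
*lies in a summand $Y$ that is projective over $Z$.*

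*Proof.* Let $A$ be the direct sum of the indecomposable modules that occur. Let $I_n\subseteq\operatorname{Hom}_{kE}(S,A)$ consist of the maps that factor through $f_n$. These subspaces form a descending chain, so we may fix $n$ with $I_n=I_{n+m}$ for all $m$.

Choose $m$ such that $v^{\otimes m}$ is a trace. Each indecomposable summand of $S\otimes N^{\otimes n}$ is a summand of $A$, so $f_n=\pi f_{n+m}$ for some module map $\pi$. Define an endomorphism of $S\otimes N^{\otimes n}$ by $e(x)=\pi(x\otimes v^{\otimes m})$. Then $ef_n=f_n$, and over $Z$ the map $e$ factors through a projective module.

By Fitting's lemma, for large $j$ the image $Y$ of $e^j$ is a summand on which $e$ is invertible. It contains the image of $f_n$. Over $Z$ the identity of $Y$ factors through a projective module, as required. ∎

**Lemma 3.2.** *Let $Z=\{g_t:t\in\mathbb F_q\}\cong(\mathbb F_q,+)$, and let $v\in N$ be $E$-fixed. If there is $y\in N$ with $g_ty=y+tv$ for all $t$, then $v$ is $Z$-nilpotent. In particular, this holds if $Z=\langle g\rangle$ has order $p$ and $v\in(g-1)N$.*

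*Proof.* We have $\sum_t(y+tv)^{\otimes(q-1)}=-v^{\otimes(q-1)}$. ∎

From now on $E$ is an elementary abelian $p$-group and $J=\operatorname{rad}kE$. An element $u\in J$ rarely generates a Hopf subalgebra, so a splitting over $k[u]$ need not survive tensor products. It does survive if it varies regularly with $u$.

A *regular family* at $u$, between $kE$-modules $A$ and $B$, is a morphism of varieties $\phi:\mathcal U\to\operatorname{Hom}_k(A,B)$, defined on an open neighbourhood $\mathcal U$ of $u$ in $J$, such that $\phi(z)z=z\phi(z)$ for all $z\in\mathcal U$.

**Lemma 3.3.** *A regular family $\phi$ at $u$ gives $k[u]$-linear maps $\phi_S:S\otimes A\to S\otimes B$, natural in the $kE$-module $S$. They are induced by a single element $\tilde\phi\in kE\otimes\operatorname{Hom}_k(A,B)$. If $\phi$ takes values in an affine subspace $\phi_0+\Phi$, then $\tilde\phi\in1\otimes\phi_0+kE\otimes\Phi$.*

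*Proof.* Let $\Delta$ be the coproduct of $kE$. The element $\tilde u=\Delta(u)-u\otimes1$ lies in $1\otimes u+J\otimes J$. Regard it as a point of the affine space $J$ with values in the commutative local ring $kE$ (the first tensor factor). It reduces to $u$, so it is a point of $\mathcal U$, and we may put $\tilde\phi=\phi(\tilde u)$.

The identities satisfied by $\phi$ on $\mathcal U$ hold at $\tilde u$. This gives the last statement, and shows that $\tilde\phi$ commutes with $\tilde u$. It also commutes with $u\otimes1$, and hence with $\Delta(u)$. ∎

Call a $kE$-map $\iota:B\to A$ *persistent at $u$* if $1_S\otimes\iota$ has a $k[u]$-linear left inverse for every $kE$-module $S$. A fixed vector is persistent if the corresponding map from $k$ is. By Lemma 3.3, a map is persistent at $u$ if it has a regular family of left inverses at $u$. Split monomorphisms are persistent, as are composites and tensor products of persistent maps. If $\iota'\iota$ is persistent then so is $\iota$.

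**Corollary 3.4.** *Let $S\neq0$, and let $\Lambda\subseteq V(S)$ be a linear subspace with $\Lambda\cap V_Z\neq0$. Suppose that $v\in N$ is $Z$-nilpotent, and is persistent at a set of elements whose classes form a dense subset of $\Lambda$. Then the modules $S\otimes N^{\otimes n}$ have infinitely many non-isomorphic indecomposable summands.*

*Proof.* If not, take $n$ and $Y$ as in Theorem 3.1. By Theorem 2.1, $V(Y)\cap\Lambda$ is a proper closed subset of $\Lambda$. So there is $u$, with class in $\Lambda$, such that $Y$ is $u$-free and $v$ is persistent at $u$. Then $f_n$ makes $S$ a $k[u]$-summand of $Y$, contradicting $\Lambda\subseteq V(S)$. ∎

## 4 Root Subgroups in Small Rank

In this and the next two sections we work in one of the following five cases. The simple roots are $\alpha$ and $\beta$, together in case (e) with $\alpha'$, where $\beta$ is the middle node. In the other cases, terms involving $\alpha'$ are to be omitted.

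| Case | $G$ | $\alpha$ | $\gamma$ | $\delta=\alpha+\gamma$ | Condition |
|---|---|---|---|---|---|
| (a) | $\mathrm{SL}_3(q)$ | either node | $\beta$ | $\alpha+\beta$ | none |
| (b) | $\mathrm{Sp}_4(q)$ | short | $\alpha+\beta$ | $2\alpha+\beta$ | $p\geq3$ |
| (c) | $G_2(q)$ | short | $2\alpha+\beta$ | $3\alpha+\beta$ | $p\geq5$ |
| (d) | $G_2(q)$ | long | $\alpha+3\beta$ | $2\alpha+3\beta$ | none |
| (e) | $\mathrm{SU}_4(q)$ | end node | $\beta+\alpha'$ | $\alpha+\beta+\alpha'$ | none |

The root subgroups for $\alpha,\alpha',\delta$ generate an abelian group $\mathbf E$. The element $x_\gamma(t)$ centralizes the root subgroups for $\alpha'$ and $\delta$, and
$$x_\gamma(t)x_\alpha(s)x_\gamma(-t)=x_\alpha(s)x_\delta(cst),\qquad c\in k^\times.$$

Put $E=\mathbf E^F$ and $Z=\{x_\delta(t):t\in\mathbb F_q\}$. The elements of $E$ are the products $x_\alpha(s)x_{\alpha'}(s^q)x_\delta(t)$, where $t\in\mathbb F_q$, and $s\in\mathbb F_q$ except in case (e), where $s\in\mathbb F_{q^2}$. The additive functions $s^{p^i}$ and $t^{p^i}$ on $E$ give coordinates $a_i$ and $b_i$ on $J/J^2$. The indices are read modulo $r$, except that those of the $a_i$ are read modulo $2r$ in case (e). The subspace $V_Z$ is defined by the vanishing of all $a_i$.

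Let $\deg$ be the linear function on weights with $\deg\beta=1$ and $\deg\alpha=\deg\alpha'=0$. It grades every rational $\mathbf B$-module, and we call the graded pieces *layers*. The layers of a $\mathbf G$-module are summands for the group $\mathbf L$ generated by the root subgroups for $\pm\alpha$ and $\pm\alpha'$. An operator is *raising* if it maps each layer into the sum of the layers of larger degree.

Let $D$ be the algebra generated by the $X_\mu^{(j)}$ with $j<p^2$ and $\mu\in\{\alpha,\alpha',\delta\}$. It is a truncated polynomial algebra on the generators $X_\mu$ and $X_\mu^{(p)}$. Let $I$ be its radical, and let $D_0$ be the subalgebra obtained by omitting the generator $X_\delta$.

Call a $\mathbf B$-module *small* if, for these roots $\mu$, the $X_\mu^{(j)}$ act as zero for all $j\geq p^2$. Call it *very small* if they do so for all $j\geq p$. Restricted simple modules are small: their weights take values at most $3(p-1)$ on the coroots $\mu^\vee$, or $5(p-1)$ in case (c).

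On small modules $kE$ acts through a homomorphism $kE\to D$, which sends $u\in J$ to
$$\sum_{n=0}^1\Bigl(a_n(u)X_\alpha^{(p^n)}+a_{n+r}(u)X_{\alpha'}^{(p^n)}+b_n(u)X_\delta^{(p^n)}\Bigr)\pmod{I^2}.\tag{1}$$
For the action on the $j$th Frobenius twist of a small module, the indices of the coordinates are increased by $j$.

The following lemma removes $X_\delta$ from an element of $I$, including its non-linear terms.

**Lemma 4.1.** *Let $z\in I$ have non-zero coefficient of $X_\alpha$. There are $z_0\in I\cap D_0$ and an operator $\Theta_z$ on each small $\mathbf B$-module with the following properties.*

1. *We have $\Theta_zz=z_0\Theta_z$, and the coefficients of $X_\alpha$ and $X_{\alpha'}$ are the same in $z$ and $z_0$.*
2. *The operator $\Theta_z$ commutes with $\mathbf B$-homomorphisms, and $\Theta_z-1$ is raising.*
3. *The operator $\Theta_z$ depends regularly on $z$.*

*Proof.* Conjugation by $x_\gamma(t)$ is an algebra map $\sigma_t:D\to D[t]$. It fixes the $X_{\alpha'}^{(j)}$ and $X_\delta^{(j)}$, and
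$$\sigma_t(X_\alpha^{(j)})=\sum_i(ct)^iX_\alpha^{(j-i)}X_\delta^{(i)}.$$
For $\tau\in D$, let $\sigma_\tau:D\to D$ be obtained by substituting $\tau$ for $t$, and put $\theta_\tau=\sum_j\tau^jX_\gamma^{(j)}$. Compare coefficients of $t$ in $x_\gamma(t)d=\sigma_t(d)x_\gamma(t)$. As $D$ is commutative, we obtain $\theta_\tau d=\sigma_\tau(d)\theta_\tau$ for all $d\in D$. Each $\theta_\tau$ has property 2, and $\sigma_\tau$ preserves the coefficients of $X_\alpha$ and $X_{\alpha'}$.

Let $a$ be the coefficient of $X_\alpha$ in $z$. Using the monomial basis, write $z=z'+\eta X_\delta$ with $z'\in D_0$. After applying $\sigma_\tau$ for a suitable scalar $\tau$, we may assume that $\eta\in I$.

Suppose that $\eta\in I^j$ with $j\geq1$, and put $\tau=-\eta/(ca)$. Then $\tau^p=0$, so $\sigma_\tau(X_\alpha^{(p)})\in X_\alpha^{(p)}+\tau X_\delta I$. Therefore
$$\sigma_\tau(z)\in z+ca\tau X_\delta+\tau X_\delta I\subseteq z'+I^{j+1}X_\delta.$$
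As $I$ is nilpotent, a fixed number of such steps brings $z$ into $D_0$. Let $\Theta_z$ be the product of the corresponding $\theta_\tau$. Each $\tau$ used is a regular function of $z$. ∎

On a very small module, $z_0$ acts as a polynomial in $X_\alpha$ and $X_{\alpha'}$. It therefore preserves the layers and kills the $\mathbf L$-fixed vectors.

**Lemma 4.2.** *In cases (a), (b), (d) and (e), let $\nu\neq(p-1)\rho$ be restricted. In case (d) with $p=3$, suppose also that $\nu_\alpha\neq2$. Then $L(\nu)$ is not $X_\alpha$-free.*

*Proof.* If $\mu$ is a simple root with $\nu_\mu<p-1$, then $L(\nu)$ is not $X_\mu$-free, by Theorem 2.3. This suffices if $\mu$ is conjugate to $\alpha$. Otherwise we are in case (b) or (d), with $\nu_\alpha=p-1$ and $\nu_\beta<p-1$.

In case (b), Lemma 2.5 gives a layer of dimension prime to $p$. In case (d) we have $p\neq3$, so $X_\beta+tX_{\alpha+3\beta}$ is conjugate to $X_\beta$ for every $t$. Failure of freeness is closed and invariant under scaling. Hence $L(\nu)$ is not free for the long root vector $X_{\alpha+3\beta}$, nor for its conjugate $X_\alpha$. ∎

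## 5 Non-Prime Fields

When $r\geq2$, one digit of $\lambda$ can be used to produce a Frobenius twist of a tilting module, which is then detected by the next digit. Throughout this section we are in case (a), (b), (d) or (e), and $\omega$ is the fundamental weight belonging to $\beta$.

**Lemma 5.1.** *Let $M$ be a non-trivial restricted simple module. For some $m\geq1$,*
$$\mathrm{St}\otimes T(m\omega)^{(1)}\ \big|\ \mathrm{St}\otimes(M\otimes M^*)^{\otimes2p}.$$

*Proof.* Call the right-hand side $Q$. If $\mathrm{St}\otimes A$ and $\mathrm{St}\otimes B$ are tilting then so is $\mathrm{St}\otimes A\otimes B$, since $\mathrm{St}\mid\mathrm{St}^{\otimes3}$. Thus $Q$ is tilting, by Theorem 2.4.

For $\mathrm{SL}_2$ and $0\leq l\leq p-1$, we have $L(p-1)\mid L(p-1)\otimes L(l)^{\otimes2}$. Indeed, $k\mid L(l)^{\otimes2}$ if $l<p-1$, and $L(p-1)\mid L(p-1)^{\otimes3}$. The top layer of $Q$ is the tensor product of the top layers of its factors. It therefore has the first Steinberg module of $\mathbf L$ as a summand.

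Let $\nu$ be the highest weight of $M\otimes M^*$. The highest weight of this summand is determined by its degree and its values on $\alpha^\vee$ and $\alpha'^\vee$, so it is $(p-1)\rho+p\kappa$, where
$$\kappa=2\nu-\nu_\alpha\alpha-\nu_{\alpha'}\alpha'.$$
The weight $\kappa$ vanishes on $\alpha^\vee$ and $\alpha'^\vee$ and has positive degree, so $\kappa=m\omega$ with $m\geq1$. Decompose $Q$ into indecomposable tilting modules and apply Theorem 2.3 to their top layers. This gives $T((p-1)\rho+pm\omega)\mid Q$, and Theorem 2.4 completes the proof. ∎

**Proposition 5.2.** *Let $q=p^r$ with $r\geq2$. Let $G$ be $\mathrm{SL}_3(q)$, $G_2(q)$, $\mathrm{SU}_4(q)$, or $\mathrm{Sp}_4(q)$ with $q$ odd. The only algebraic simple $kG$-modules are the trivial and Steinberg modules.*

*Proof.* Suppose that $L=L(\lambda)$ is algebraic and is neither of these. For $G_2(3^r)$, the graph automorphism interchanges the long and short coefficients of $\lambda$, up to a cyclic shift of digits. In that case we may therefore assume that $\lambda_\alpha\neq q-1$.

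By Lemma 4.2, some $L(\nu_i)$ is not $X_\alpha$-free. We can choose such an $i$ with $\nu_{i-1}\neq0$, reading indices modulo $r$. For otherwise $L(\nu_{i-1})=k$ is again not free, and continuing in this way gives $\lambda=0$. Twisting by a field automorphism, we may assume that $i=1$. Put
$$M=L(\nu_0),\qquad R=\bigotimes_{j\geq1}L(\nu_j)^{(j)},\qquad S=\mathrm{St}\otimes R\otimes R^*,\qquad N=T(m\omega)^{(1)},$$
with $m$ as in Lemma 5.1. Iterating that lemma gives, for $n\geq1$,
$$S\otimes N^{\otimes n}\ \big|\ \mathrm{St}\otimes(M\otimes M^*)^{\otimes2pn}\otimes R\otimes R^*\ \big|\ \mathrm{St}\otimes(L\otimes L^*)^{\otimes2pn}.$$
These modules therefore have only finitely many indecomposable summands over $E$. We show that this contradicts Corollary 3.4.

Let $\Lambda\subseteq J/J^2$ be the plane on which all coordinates other than $a_1$ and $b_1$ vanish. It meets $V_Z$ in a line. Let $u$ have class in $\Lambda$, with $a_1\neq0$. By (1), and since $r\geq2$, it acts modulo $I^2$ as follows:

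- on $L(\nu_1)^{(1)}$ as $a_1X_\alpha+b_1X_\delta$;
- on $\mathrm{St}$ as $a_1X_\alpha^{(p)}+b_1X_\delta^{(p)}$;
- on $L(\nu_j)^{(j)}$, for $j\geq2$, as zero.

Conjugating by suitable elements $x_\gamma(t)$ changes the first two operators, modulo $I^2$, into $a_1X_\alpha$ and $a_1X_\alpha^{(p)}$. Now $L(\nu_1)$ is not $X_\alpha$-free. Also $\mathrm{St}$ is not $X_\alpha^{(p)}$-free, because this operator preserves the layers and kills the top one. By Theorem 2.1, $\Lambda\subseteq V(S)$.

Let $v_\omega$ be a highest weight vector of $T(\omega)$. It is fixed by $\mathbf L$ and spans the top layer; let $\pi$ be the projection onto that layer. The weights of $T(\omega)$ take values at most $1$ on $\alpha^\vee$, $\alpha'^\vee$ and $\delta^\vee$, except for the value $2$ on $\alpha^\vee$ in case (b). So $T(\omega)$ is very small. For $z$ as in Lemma 4.1,
$$\pi\Theta_zz=\pi z_0\Theta_z=0,\qquad\pi\Theta_zv_\omega=v_\omega.$$
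Thus the maps $\pi\Theta_z$ give a regular family of left inverses, and $v_\omega\in T(\omega)^{(1)}$ is persistent at every $u$ with $a_1(u)\neq0$.

Since $\langle\omega,\delta^\vee\rangle=1$, the vector $y=X_{-\delta}v_\omega$ satisfies $x_\delta(t)y=y+tv_\omega$. By Lemma 3.2, $v_\omega$ is $Z$-nilpotent, and this remains true after Frobenius twisting.

Finally, $T(m\omega)$ is a summand of $T(\omega)^{\otimes m}$ containing $v=v_\omega^{\otimes m}$. Hence $v\in N$ is $Z$-nilpotent and is persistent wherever $a_1\neq0$. Corollary 3.4 gives the contradiction. ∎

## 6 Prime Fields

Now let $q=p$, and write $g=x_\delta(1)$, so that $Z=\langle g\rangle$. We use two arguments. The first finds the required vector in the tensor square of the top layer.

**Proposition 6.1.** *In cases (a), (b) and (c), let $\lambda\neq0$ be restricted, with $\lambda_\alpha<p-1$. Then $L=L(\lambda)$ is not algebraic.*

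*Proof.* Put $l=\lambda_\alpha$ and $l'=\lambda_\beta$. In these cases $\langle\alpha,\beta^\vee\rangle=-1$, and $\delta=s_\alpha\beta=\beta+m\alpha$ with $m\in\{1,2,3\}$. The top layer $P$ of $L$ is a $\mathbf B$-submodule, and is the simple $\mathbf L$-module of dimension $l+1<p$.

*Step 1: the inclusion $P\to L$ splits over $k[z]$ whenever $z\in I$ has non-zero coefficient of $X_\alpha$.*

The antipode preserves this condition on $z$, so it is enough to split the dual map $L^*\to P^*$. By Lemma 4.1 we may assume that
$$z=\varepsilon X_\alpha+d_1X_\alpha^{(p)}+d_2X_\delta^{(p)},\qquad\varepsilon\in D^\times,\quad d_1,d_2\in D.$$
Let $\phi\in L^*$ have the lowest weight $-\lambda$. Then $X_\alpha^{(j)}\phi=0$ for $j>l$, and $X_\beta^{(p)}\phi=0$ because $l'<p$.

The coefficient of $s^{mp}$ in $x_\alpha(s)X_\beta^{(p)}x_\alpha(-s)$ gives the identity
$$\pm X_\delta^{(p)}=\sum_{j=0}^{mp}(-1)^jX_\alpha^{(mp-j)}X_\beta^{(p)}X_\alpha^{(j)}.$$
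Apply this to $\phi$. Only terms with $1\leq j\leq l$ survive. For these $p\nmid mp-j$, so $X_\alpha^{(mp-j)}$ is a scalar multiple of $X_\alpha X_\alpha^{(mp-j-1)}$. Hence
$$X_\delta^{(p)}\phi=X_\alpha\psi,\qquad\text{with }\psi\text{ of weight }-\lambda+p\delta-\alpha.$$

Applying $s_\alpha$ to the weight of $X_\alpha^{(p)}\psi$, and $s_\beta s_\alpha$ to the weight of $X_\delta^{(p)}\psi$, gives respectively
$$-\lambda+p\beta-(p-1-l)\alpha\qquad\text{and}\qquad-\lambda+(l+1)\alpha-(2p-1-l-l')\beta.$$
Neither is greater than or equal to $-\lambda$. So $X_\alpha^{(p)}\psi=X_\delta^{(p)}\psi=0$, and in particular $(X_\delta^{(p)})^2\phi=0$. Expanding, we find
$$z^{l+1}\phi=(l+1)\varepsilon^ld_2X_\alpha^{l+1}\psi,\qquad z^{l+1}\psi=\varepsilon^{l+1}X_\alpha^{l+1}\psi.$$
Thus $z^{l+1}$ kills $\phi'=\phi-(l+1)\varepsilon^{-1}d_2\psi$. The vectors $\phi$ and $\phi'$ have the same image in $P^*$, and this image generates $P^*$ over $k[z]$. Since $\dim P^*=l+1$, the submodule $k[z]\phi'$ maps isomorphically onto $P^*$.

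*Step 2: a persistent vector.*

By Step 1, $P\to L$ has a $k[z]$-linear left inverse for all $z$ in a dense open subset of $J$. The conditions on a left inverse are linear equations whose coefficients are polynomial in $z$. They are therefore solvable over the function field of $J$, and a solution is a regular family on some dense open set $\mathcal U\subseteq J$. So $P\to L$ is persistent at every point of $\mathcal U$.

Let $v$ be a non-zero $\mathbf L$-fixed vector in $P\otimes P$. As $P$ is self-dual of dimension prime to $p$, and $Z$ acts trivially on $P$, the line $kv$ is a $kE$-summand of $P\otimes P$. Hence $v\in L\otimes L$ is persistent on $\mathcal U$.

*Step 3: $v$ is $Z$-nilpotent.*

Let $e_0,\dots,e_l$ be a basis of $P$, with $e_j$ of weight $\lambda-j\alpha$. Then $v$ is a linear combination of the $e_j\otimes e_{l-j}$. We have $\deg\gamma=\deg\delta=1$ and $[X_\delta,X_{-\gamma}]=\pm X_\alpha$. So for $x\in P$,
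$$(g-1)X_{-\gamma}x=X_\delta X_{-\gamma}x=\pm X_\alpha x.$$
Thus $e_j\in(g-1)L$ for $j<l$. If $l=0$, then $(g-1)X_{-\delta}e_0=l'e_0\neq0$.

In either case each $e_j\otimes e_{l-j}$ has one factor in $(g-1)L$ and the other fixed by $g$. Hence $v\in(g-1)(L\otimes L)$, and Lemma 3.2 applies.

Corollary 3.4, with $S=k$ and $\Lambda=J/J^2$, now shows that $L\otimes L$ is not algebraic. ∎

The second argument finds the vector in the Lie algebra instead, and gives information about all of the layers. In cases (b), (d) and (e), degrees lie in $\frac12\mathbb Z$, so they may be reduced modulo an odd prime.

**Proposition 6.2.** *In cases (b), (d) and (e), let $p\geq5$, and let $L$ be an algebraic restricted simple module. Every layer of $L$ whose degree is non-zero modulo $p$ is $X_\alpha$-free.*

*Proof.* Let $h\in\operatorname{Lie}\mathbf T$ satisfy $\beta(h)=1$ and $\alpha(h)=\alpha'(h)=0$. It acts on each layer as its degree.

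*Step 1.* We construct a module $W=\mathfrak g^{\otimes e}$, a $\mathbf G$-invariant pairing $\{\ ,\ \}:W\otimes W\to\mathfrak g$ built from Lie brackets, and homogeneous $\mathbf L$-fixed vectors $v,v^*\in W$ of opposite degrees. They will satisfy $\{v,v^*\}=h$, and $v$ will be $\mathbf E$-fixed and $Z$-nilpotent.

In case (d), take $e=1$, the Lie bracket, and $v=X_\mu$, $v^*=X_{-\mu}$, where $\mu=\alpha+2\beta$. Here $\langle\mu,\delta^\vee\rangle=1$, so $v=(g-1)[X_{-\delta},v]$, and Lemma 3.2 applies.

In cases (b) and (e), take $e=2$ and
$$\{x\otimes x',y\otimes y'\}=[[x,[x',y]],y'].$$
The top and bottom layers $\mathfrak g_{\pm1}$ are spaces of $2\times2$ matrices, symmetric in case (b). They are simple, self-dual $\mathbf L$-modules, of dimension $3$ or $4$. Let $v=\sum x\otimes x'$ and $v^*$ be the invariant tensors in their tensor squares that are dual to the determinant form.

For $y\in\mathfrak g_{-1}$, matrix multiplication shows that
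$$\sum[x,[x',y]]=-\sum(xyx'+x'yx)$$
is a fixed non-zero multiple of the adjugate of $y$. So $\{v,v^*\}$ is a non-zero multiple of $\sum[x_i,y_i]$, where $x_i$ and $y_i$ are dual bases of $\mathfrak g_1$ and $\mathfrak g_{-1}$ for the trace form. This sum is $\mathbf L$-fixed of degree zero, so it is a multiple of $h$. Its pairing with $h$ is $\dim\mathfrak g_1\neq0$. We rescale $v^*$ to get $\{v,v^*\}=h$.

The group $Z$ fixes $\mathfrak g_1$. Each root $\mu\neq\beta$ of degree $1$ has $\langle\mu,\delta^\vee\rangle\in\{1,2\}$, so $X_\mu\in(g-1)\mathfrak g$. As $X_\beta\otimes X_\beta$ does not occur in $v$, we have $v\in(g-1)W$, and Lemma 3.2 applies.

In all three cases $X_\mu^{(j)}$ kills $\mathfrak g$ for $j\geq3$ and $\mu\in\{\alpha,\alpha',\delta\}$. As $p\geq5$, the module $W$ is very small.

*Step 2.* Let $\bar v$ be the image of $v$ in the algebraic module $N=\operatorname{End}_k(L)^{\otimes e}$. By Theorem C, some $\bar v^{\otimes n}$ lies in a $kE$-summand $Y$ of $N^{\otimes n}$ that is projective over $Z$. The plane in $J/J^2$ on which only $a_0$ and $b_0$ may be non-zero meets $V_Z$ in a line. So we can choose $u$, with class in this plane, such that $a_0(u)\neq0$ and $Y$ is $u$-free. By (1), the image of $u$ in $D$ involves $X_\alpha$, but has zero coefficient of $X_{\alpha'}$.

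The vectors $\Theta_z^{-1}v^*$ are killed by $z$. They form a regular family from $k$ to $W$ at $u$, and differ from $v^*$ by terms of larger degree. Lemma 3.3 gives natural $k[u]$-linear maps $\xi_S:S\to S\otimes W$. Define a $kE$-map
$$\zeta:L\otimes W\to L,\qquad x\otimes w\mapsto\{v,w\}x,$$
and put $\tilde h=\zeta\xi_L$. Then $\tilde h$ commutes with $u$. By the last part of Lemma 3.3, $\tilde h-h$ is raising.

Naturality of $\xi$ shows that $\tilde h^n$ factors, over $k[u]$, through the $n$-fold iterate $L\otimes W^{\otimes n}\to L$ of $\zeta$. Expand the Lie brackets as commutators in $\operatorname{End}_k(L)$. This shows that $\zeta$ factors, as a $kE$-map, through $1\otimes\bar v$. Its $n$-fold iterate therefore factors through $L\otimes W^{\otimes n}\otimes Y$, which is $u$-free by Theorem 2.1. Consequently every generalized eigenspace of $\tilde h$ with non-zero eigenvalue is $u$-free.

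*Step 3.* Apply Lemma 4.1 to the image of $u$ in $D$, obtaining $u_0\in D_0$ and $\Theta$. The operator $h'=\Theta\tilde h\Theta^{-1}$ commutes with $u_0$, and $h'-h$ is raising. Moreover $h$ commutes with all of $D_0$, since $[h,X_\delta^{(p)}]=p\,\delta(h)X_\delta^{(p)}=0$.

Fix a non-zero eigenvalue of $h$, with eigenspace $L'$. Because $h'-h$ is raising, the projection onto $L'$ maps the corresponding generalized eigenspace of $h'$ isomorphically onto $L'$. This projection commutes with $u_0$, so $L'$ is $u_0$-free. By Theorem 2.1 for $D_0$, the module $L'$ is free for
$$a_0(u)X_\alpha+B,$$
where $B$ is some linear combination of $X_\alpha^{(p)}$, $X_{\alpha'}^{(p)}$ and $X_\delta^{(p)}$.

In cases (b), (d) and (e) respectively, consider the coweights $\alpha^\vee$, $\alpha^\vee+\delta^\vee$ and $\alpha^\vee+\alpha'^\vee$. They take the constant values $2$, $3$ and $2$ on $\{\alpha,\alpha',\delta\}$. On the weights of $L$ their absolute values are at most $3(p-1)$, $5(p-1)$ and $4(p-1)$. Hence $B^4=0$ on $L$. By Lemma 2.2, $L'$ is $X_\alpha$-free, and so are the layers that it contains. ∎

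**Proposition 6.3.** *Let $G$ be $\mathrm{SL}_3(p)$ for any prime $p$, or one of $\mathrm{Sp}_4(p)$, $G_2(p)$ and $\mathrm{SU}_4(p)$ for $p\geq5$. The only algebraic simple $kG$-modules are the trivial and Steinberg modules.*

*Proof.* Suppose that $L=L(\lambda)$ is algebraic, with $\lambda\neq0,(p-1)\rho$. For $\mathrm{SL}_3(p)$, Proposition 6.1 applies to one of the two simple roots. For $\mathrm{Sp}_4(p)$ and $G_2(p)$, it shows that the short coefficient of $\lambda$ is $p-1$. For $\mathrm{Sp}_4(p)$, Lemma 2.5 then gives a layer of degree $(p-3)/2$ and of dimension prime to $p$, contradicting Proposition 6.2.

For the remaining groups, note that a non-zero $\mathrm{SL}_2$-module with all weights at most $p-2$ is not free for a root vector.

For $G_2(p)$ use case (d), so that $\lambda_\beta=p-1$ and $l=\lambda_\alpha\leq p-2$. The top layer is not $X_\alpha$-free, so its degree $2(p-1)+3l$ is divisible by $p$. As $p\nmid8$, this forces $l\neq p-2$. The next layer is non-zero, has degree $-1$ modulo $p$, and has $\alpha^\vee$-weights at most $l+1\leq p-2$. This contradicts Proposition 6.2.

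For $\mathrm{SU}_4(p)$, connectedness of the Dynkin diagram gives adjacent simple roots $\mu,\mu'$ with $\lambda_\mu<p-1$ and $\lambda_{\mu'}\neq0$. If $(\lambda_\mu,\lambda_{\mu'})=(p-2,1)$, interchange $\mu$ and $\mu'$. Put
$$P_i=\bigoplus_jL_{\lambda-i\mu'-j\mu},\qquad i=0,1.$$
Both are non-zero summands for the $\mathrm{SL}_2$ belonging to $\mu$. The module $P_0$ is not $X_\mu$-free, and neither is $P_1$ if $\lambda_\mu\leq p-3$.

Suppose that $\lambda_\mu=p-2$. The contravariant form on the two standard vectors of weight $\lambda-\mu-\mu'$ has determinant
$$\lambda_\mu\lambda_{\mu'}(\lambda_\mu+\lambda_{\mu'}+1)\neq0.$$
So $P_1$ has highest $\mu^\vee$-weight $p-1$ with multiplicity $1$, and the weight $p-3$ with multiplicity $2$. In a free graded module with weights in $[1-p,p-1]$ these multiplicities are equal, so again $P_1$ is not $X_\mu$-free.

Choose $w$ in the Weyl group with $w\alpha=\mu$. By Proposition 6.2, the eigenspaces of $wh$ with non-zero eigenvalue are $X_\mu$-free. Since $w^{-1}\mu'\neq\pm\alpha,\pm\alpha'$, we have $\mu'(wh)=\pm1$. Thus $P_0$ and $P_1$ are summands of different eigenspaces, and one of them is $X_\mu$-free. This is a contradiction. ∎

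## 7 Groups of Larger Rank

For a set $\Pi$ of simple roots, let $\mathbf G_\Pi$ be the derived subgroup of the corresponding Levi subgroup; it is simply connected. Say that $\lambda$ is *extreme on $\Pi$* if its coefficients on $\Pi$ are all $0$ or all $q-1$.

Let $L(\lambda)$ be an algebraic simple $kG$-module. It is a module for $\mathbf G$, so it is also algebraic for every $\mathbf G$-conjugate of a subgroup of $G$. Theorem 2.3 now gives the following principle.

$(*)$ *Suppose that $G$ contains a $\mathbf G$-conjugate of a subgroup $H\leq\mathbf G_\Pi$ which is one of the groups in Propositions 5.2 and 6.3, defined over $\mathbb F_q$, with ambient algebraic group $\mathbf G_\Pi$. Then $\lambda$ is extreme on $\Pi$.*

In particular, $(*)$ applies to $H=\mathrm{SL}_3(q)$ for every $q$. We need one further observation for groups with two root lengths.

**Lemma 7.1.** *Let $G$ be untwisted, let $L(\lambda)$ be an algebraic simple $kG$-module, and let $\Pi$ have type $A_2$. If $\lambda$ vanishes on $\Pi$, then $\lambda_\beta=0$ for each simple root $\beta$ adjacent to $\Pi$.*

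*Proof.* Suppose not. By Theorem 2.3 we may replace $\mathbf G$ by $\mathbf G_{\Pi\cup\{\beta\}}$. After removing a Frobenius twist we may assume that $p\nmid\lambda_\beta$.

Let $v$ be a highest weight vector; it is fixed by $\mathbf G_\Pi$. The weight spaces with weights in $\lambda-\beta+\mathbb Z\Pi$ form a $\mathbf G_\Pi$-summand $N$, generated by the highest weight vector $X_{-\beta}v\neq0$. The contravariant form is non-degenerate on $N$, so $N$ is simple. Its highest weight is once or twice a fundamental weight. Hence it restricts to a simple $\mathrm{SL}_3(q)$-module of dimension $3$ or $6$. This is neither trivial nor Steinberg, so it is not algebraic, a contradiction. ∎

*Proof of Theorems A and B.* Let $L(\lambda)$ be algebraic. We must show that $\lambda$ is extreme on the whole Dynkin diagram. The groups $\mathrm{SL}_3(q)$, $\mathrm{Sp}_4(q)$, $G_2(q)$ and $\mathrm{SU}_4(q)$ occurring in the theorems were treated in Propositions 5.2 and 6.3.

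*Types $A_n$, $D_n$, $E_n$, ${}^2D_n$ ($n\geq4$), ${}^3D_4$ and ${}^2E_6$.* In each case $G$ contains the split group $\mathrm{SL}_3(q)$ inside a subsystem subgroup of $\mathbf G$ of type $A_2$. For the twisted groups it is generated by long root subgroups of the fixed group of the graph automorphism, which has type $B_{n-1}$, $G_2$ or $F_4$. The Weyl group is transitive on subsystems of type $A_2$. By $(*)$, therefore, $\lambda$ is extreme on every edge, and so on the whole diagram.

*Type $F_4$.* By $(*)$, $\lambda$ is extreme on the long pair and on the short pair of simple roots. By Lemma 7.1, if it vanishes on one pair then it vanishes on the other.

*Types $B_n$ and $C_n$, $n\geq3$.* By $(*)$, $\lambda$ is extreme on the first $n-1$ nodes. If it vanishes there then $\lambda=0$, by Lemma 7.1. This proves the last statement of Theorem B.

Suppose that these coefficients are all $q-1$, and consider the last two nodes. If $q$ is odd and at least $5$, then $(*)$ applies to $\mathrm{Sp}_4(q)$, so the last coefficient is $q-1$. If $q=3$ and the type is $B_n$, the last root is short, and Theorem 2.3 and Proposition 6.1(b) give the same conclusion.

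*Unitary groups $\mathrm{SU}_n(q)$, $n\geq5$.* There is a subgroup $\mathrm{SU}_4(q)$ acting on a non-degenerate $4$-space and trivially on its orthogonal complement. It is conjugate in $\mathrm{SL}_n(k)$ into $\mathbf G_\Pi$ for every $\Pi$ of type $A_3$. If $q\geq4$, then $(*)$ completes the proof.

Finally, let $n\geq7$ and let $q$ be arbitrary. Number the nodes $1,\dots,n-1$, and write $\lambda_i$ for the coefficients of $\lambda$. The group $G$ contains $\mathrm{SL}_3(q^2)$, acting on the natural module as $V\oplus V^{*(r)}\oplus k^{n-6}$, where $V$ is its own natural module. Whenever $j\geq i+3$, this subgroup is conjugate in $\mathrm{SL}_n(k)$ into $\mathbf G_\Pi$ for $\Pi=\{i,i+1,j,j+1\}$. By Theorem 2.3, $L(\lambda)$ has the simple $\mathrm{SL}_3(q^2)$-module
$$L(\lambda_i,\lambda_{i+1})\otimes L(\lambda_{j+1},\lambda_j)^{(r)}$$
as a summand. By Proposition 5.2 this module is trivial or Steinberg, so $\lambda$ is extreme on $\Pi$. The choices $(i,j)=(1,j)$ for $4\leq j\leq n-2$, together with $(i,j)=(2,5)$, cover every node, and all of these sets contain the node $2$. Hence $\lambda$ is extreme on the whole diagram. ∎
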